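# Quasi-one-dimensional Ising models with random local fields: two-sided bounds on the boundary between the ferromagnetic and Imry-Ma phases

Claude

*Autonomous unpublished manuscript*

The "temperature - concentration of defects" phase diagram of weakly coupled Ising chains with random local fields is studied without a mean-field approximation. For weak defects in every dimension $d\ge3$, the concentration at which the long-range order gives way to the Imry-Ma phase is proved to be of order $(J_\parallel J_\perp/h_0^2)(1-T/T_0)$, where $T_0$ is asymptotic to the ordering temperature of the defect-free system. The upper and lower bounds differ by a factor that depends only on $d$. They hold from zero temperature up to a neighborhood of $T_0$ whose relative width vanishes with $J_\perp/J_\parallel$. It follows that the Imry-Ma state can turn into the ferromagnetic one on cooling.

## 1. Introduction

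An arbitrarily weak random field breaks an Ising chain into domains [1]. In a crystal built of such chains, the interchain exchange $J_\perp$ opposes this process. Berzin, Morosov and Sigov [2] compared the energies of the ordered and domain states for defects with concentration $c$ and local fields $\pm h_0$. They predicted the Imry-Ma phase for $c>4zJ_\perp J_\parallel/h_0^2$, where $J_\parallel$ is the intrachain exchange and $z$ is the number of neighboring chains. This criterion does not involve the temperature.

Earlier, Figge, Mostovoy and Knoester [3] had treated a continuum Gaussian version of the model in the chain mean-field approximation. They found that the entropy of a domain wall lowers the threshold as the temperature rises. Neither approach controls its error. For discrete defects the two even disagree on whether an Imry-Ma ground state exists (Section 5).

The rigorous results known to us do not locate this boundary. Long-range order in weak fields is established for $d\ge3$ [4-7], but with no control of the dependence on the anisotropy. Exponential decay of correlations is known for strong fields [8] and above the ordering temperature of the pure system [9]. These results do not cover rare weak defects at low temperature.

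Here the existence of the Imry-Ma phase in every dimension is proved, and its boundary is enclosed between two bounds of the same order, uniformly in the anisotropy and the temperature.

## 2. Energy of the spin system and bounds on the phase boundary

Spins $\sigma_x=\pm1$ occupy the sites $x=(i,m)$, where $i\in\mathbb Z$ runs along a chain and $m\in\mathbb Z^{d-1}$ labels the chains. Put $J=J_\parallel$, $z=2(d-1)$ and $\beta=1/T$. The energy is

$$W(h,\sigma)=-J\sum_{i,m}\sigma_{i,m}\sigma_{i+1,m}-J_\perp\sum_{i,\langle m,m'\rangle}\sigma_{i,m}\sigma_{i,m'}-\sum_xh_x\sigma_x,\qquad 0<J_\perp\le J. \tag{1}$$

The fields are independent and have a common symmetric distribution with variance $\Delta>0$ and $|h_x|\le h_0$. In the model of Ref. [2], $h_x=\pm h_0$ with probability $c/2$ each and $h_x=0$ otherwise, so that $\Delta=ch_0^2$.

Let $\langle\cdot\rangle^\pm_\Lambda$ be the Gibbs average in a finite box $\Lambda\ni0$ with all outer spins equal to $\pm1$. At $T=0$ it is understood as the limit $T\to0$ at fixed $\Lambda$. With $\mathbb E$ the average over the fields, define

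$$M_\Lambda=\mathbb E\langle\sigma_0\rangle^+_\Lambda,\qquad M=\lim_{\Lambda\uparrow\mathbb Z^d}M_\Lambda,\qquad q_{EA}=\lim_{\Lambda\uparrow\mathbb Z^d}\mathbb E\big(\langle\sigma_0\rangle^+_\Lambda\big)^2 .$$

The limits exist by monotonicity. For $T>0$, the equality $M=0$ means that the Gibbs state is almost surely unique.

We use the scales

$$\Gamma=2J+T\ln\tanh\frac{J_\perp}{T},\qquad G=\max\{\Gamma,T\}, \tag{2}$$

$$U=\max\Big\{T,\;2J+T\ln\frac{\Delta}{T^2}\Big\},\qquad L=\frac{U^2}{\Delta}. \tag{3}$$

At $T=0$ we have $\Gamma=G=U=2J$. The quantity $\Gamma$ is Onsager's interface tension of the anisotropic square lattice [10]. The second expression in $U$ is, up to $O(T)$, the wall free energy of Ref. [3], and $L$ is the corresponding Imry-Ma length. Let $\rho(\Lambda)$ be the minimum of $\max\{|i|/L,|m|_\infty\}$ over $(i,m)\notin\Lambda$.

**Theorem.** *For every $d\ge2$ there is a constant $K=K(d)$ with the following properties.*

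*(a) If $d\ge3$, $T\le\Gamma/K$, $h_0<\Gamma$ and $\Delta\le J_\perp\Gamma/K$, then $M\ge1/2$.*

*(b) Suppose that either*

$$h_0\le G/K\quad\text{and}\quad\Delta\ge KJ_\perp G, \tag{4}$$

*or*

$$T>0,\quad h_0\le G\quad\text{and}\quad\Delta\ge KJ_\perp G^2/T. \tag{5}$$

*Then $M_\Lambda\le Ke^{-\rho(\Lambda)/K}$. In particular, $M=0$.*

*(c) For every $\eta>0$ there is $K_\eta\ge K$, depending only on $d$ and $\eta$, such that (4) with $K_\eta$ in place of $K$, together with $T\le G/K_\eta$, implies $q_{EA}\ge1-\eta$.*

Part (c) identifies the disordered state as the Imry-Ma state: there is no magnetization, but the spins are frozen by the field. The restriction $d\ge3$ in (a) reflects the rounding of the transition in two dimensions [11].

The proofs are given for $T>0$. The bounds are uniform in $\Lambda$, so the case $T=0$ follows by letting $T\to0$ in a finite box and doubling the constants. The letter $C$ denotes constants that depend only on $d$.

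## 3. The long-range order at a low concentration of defects

We reverse spins and fields simultaneously, as Ding and Zhuang do [6], and use the coarse graining of Fisher, Fröhlich and Spencer [12]. The contours are built from long blocks, which allows the entropy of the walls to be summed without losing powers of $J_\perp/J$.

### 3.1. Contours

Under the conditions of (a), $\Gamma\ge J_\perp$. Otherwise $T<J_\perp$, and (2) gives $\Gamma\ge2J-J_\perp\ge J_\perp$.

Cut the chains into aligned blocks of $\ell=\lceil\Gamma/J_\perp\rceil$ sites. The blocks form a lattice $\mathbb Z^d$, and

$$\Gamma\le J_\perp\ell\le2\Gamma,\qquad v:=\Delta\ell/\Gamma^2\le2/K. \tag{6}$$

Let $\Lambda$ be a box made of blocks, with plus spins outside. A bond is *broken* if its spins differ, and a broken intrachain bond is a *wall*. Consider the blocks that contain an endpoint of a broken bond. Split them into connected components, regarding blocks at $|\cdot|_\infty$-distance 1 as adjacent. A component $\gamma$, together with its broken bonds, is a *contour*.

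Every plaquette has an even number of broken bonds, and they all belong to one contour. Hence each contour determines a unique configuration $\tau$ that equals $+1$ outside $\Lambda$ and whose broken bonds are exactly those of the contour. The configuration $\sigma$ is the product of these $\tau$. If $\sigma_0=-1$, then $\tau_0=-1$ for some contour.

Fix such a contour. Let it have $n$ blocks, $n_\parallel$ walls and $n_\perp$ broken interchain bonds. It has walls on both sides of the origin on the chain $m=0$, so $\gamma\subset[-n,n]^d$. Let $\mathcal G_n$ be the family of connected sets of $n$ blocks in this cube. Each such set is covered by a walk of at most $2n$ steps, so $|\mathcal G_n|\le C^n$.

A block of $\gamma$ either touches a wall, or is an interchain neighbor of a block that does, or has all $\ell$ bonds to some neighboring block broken. Therefore

$$n\le2(z+1)n_\parallel+2n_\perp/\ell\le4d\,(n_\parallel+n_\perp/\ell). \tag{7}$$

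On each block outside $\gamma$, $\tau$ is constant. Let $A$ be the set of these blocks on which $\tau=-1$. Then $A\subset[-n,n]^d$, and every edge of its boundary $\partial A$ in the block lattice has an endpoint in $\gamma$. Let $\mathcal A_n$ be the family of all sets with these two properties for some $\gamma\in\mathcal G_n$.

Denote by $h^A$ the field with reversed sign on $A$, and put $\tilde\sigma=\sigma\tau$. Then $\tilde\sigma$ is constant on each block of $\gamma$, and

$$W(h,\sigma)-W(h^A,\tilde\sigma)=2Jn_\parallel+2J_\perp n_\perp+\sum_{x\in\gamma}h_x(\tilde\sigma_x-\sigma_x). \tag{8}$$

### 3.2. Two estimates for the random field

Put $\delta=1/(112d)$ and $F(h)=T\ln Z^+_\Lambda(h)$, where $Z^+_\Lambda$ is the partition function.

**Lemma 1.** *If $v$ is small enough, then with probability at least $0.95$ the modulus of the last sum in (8) is at most $2\delta\Gamma n_\parallel+6\delta\Gamma n$ for all such contours.*

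*Proof.* Follow the partial sums of the field along a block $u$. Record a time whenever the sum has moved by more than $\delta\Gamma$ since the previous recorded time, or since the start. Let $N_u$ be the number of recorded times. Kolmogorov's inequality and the strong Markov property give $\mathbb P(N_u\ge j)\le(v/\delta^2)^j$.

The partial sums stay within $\delta\Gamma$ of a step function with $N_u$ jumps, each of size at most $\delta\Gamma+h_0\le2\Gamma$. For a sequence of signs $s$ with $w$ walls inside $u$, summation by parts gives

$$\Big|\sum_{x\in u}h_xs_x\Big|\le2\Gamma N_u+\delta\Gamma(2w+1).$$

Apply this to $\sigma$ and to $\tilde\sigma$. It remains to ensure that $\sum_{u\in\gamma}N_u\le\delta n$ for all $n$ and all $\gamma\in\mathcal G_n$. This fails with probability at most $\sum_n(Ce^{-t\delta}\,\mathbb Ee^{tN_u})^n$. Choose $t$ large, and then $v$ so small that $\mathbb Ee^{tN_u}\le2$. ∎

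**Lemma 2.** *If $d\ge3$ and $v$ is small enough, then with probability at least $0.95$ we have $|F(h^A)-F(h)|\le\delta\Gamma n$ for all $n$ and all $A\in\mathcal A_n$.*

*Proof.* The variable $Y=F(h^A)-F(h^{A'})$ has the same law as $F(h^{A\oplus A'})-F(h)$, where $\oplus$ is the symmetric difference. Given the fields outside $A\oplus A'$, the latter has mean zero by symmetry, and it is 2-Lipschitz in each remaining field. Its martingale increments are thus bounded by $4\Gamma$ and have conditional variance at most $4\Delta$. The inequality $e^y\le1+y+\tfrac12y^2e^{|y|}$ gives

$$\mathbb Ee^{tY/\Gamma}\le\exp\big(2t^2e^{4|t|}\,v\,|A\oplus A'|\big), \tag{9}$$

where sets are measured in blocks.

Tile the block lattice by cubes of side $2^k$. Let $A_k$ be the union of the cubes that are more than half occupied by $A$, so $A_0=A$. For a box $Q$ with sides between $s$ and $2s$, the discrete isoperimetric inequality states that

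$$\min\{|Q\cap A|,|Q\setminus A|\}\le Cs\,|\partial A\cap Q|.$$

Recall that $|\partial A|\le2dn$. Applied to single cubes, the inequality gives $|A_k\oplus A_{k+1}|\le C2^kn$. Applied to pairs of adjacent cubes, it shows that $A_k$ has at most $f_k=Cn2^{-k(d-1)}$ boundary faces, each within distance $C2^k$ of $\gamma$. In particular, $A_k$ is empty when $f_k<1$.

The set $A_k$ is determined by its faces. Order them along a walk of at most $2n$ steps that covers $\gamma$. In units of $2^k$, the displacements between successive faces, starting from the origin, have total length at most $C(n2^{-k}+f_k)\le Cf_k2^{k(d-2)}$. There are at most $2^j\binom{P+j}{j}$ sequences of $j$ integers whose moduli sum to at most $P$. Hence, for $f_k\ge1$, the number of possible pairs $(A_k,A_{k+1})$ is at most

$$e^{C(k+1)f_k}\le\exp\big(Cn2^{-3k/2}\big).$$

Here $d\ge3$ was used.

Apply (9) with $\pm t2^{-5k/4}$ in place of $t$. The probability that $|F(h^{A_k})-F(h^{A_{k+1}})|>\delta\Gamma n2^{-k/4}/7$ for some pair is at most

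$$2\exp\Big[-n2^{-3k/2}\big(t\delta/7-C-Ct^2e^{4t}v\big)\Big].$$

There are at most $Cn$ values of $k$ with $f_k\ge1$, and for them $n2^{-3k/2}\ge n^{1/4}/C$. Choosing $t$ large and then $v$ small makes the sum over $k$ and $n$ less than $0.05$. Since $\sum_k2^{-k/4}<7$, summing the increments proves the lemma. ∎

### 3.3. Summation over contours

Let $\Omega$ be the event that the bounds of both lemmas hold. For fixed $\tau$, the map $(h,\sigma)\mapsto(h^A,\tilde\sigma)$ is one-to-one and preserves the law of the field. The joint weight of $(h,\sigma)$ equals that of its image multiplied by

$$\exp\big\{-\beta\big[W(h,\sigma)-W(h^A,\tilde\sigma)-F(h^A)+F(h)\big]\big\}.$$

On $\Omega$, by (6)-(8), the square bracket is at least

$$2Jn_\parallel+2J_\perp n_\perp-2\delta\Gamma n_\parallel-7\delta\Gamma n\;\ge\;\Big(2J-\frac{3\Gamma}4\Big)n_\parallel+\frac{\Gamma n}{16d}. \tag{10}$$

So the joint probability that $\Omega$ holds and this contour occurs is at most the exponential of $-\beta$ times the right-hand side of (10).

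Given $\gamma$, the contour is determined by its walls, for which there are at most $\ell n$ positions. By (2) and (6),

$$\ell e^{-2\beta J}=\ell e^{-\beta\Gamma}\tanh\beta J_\perp\le2\beta\Gamma e^{-\beta\Gamma}.$$

The sum over the walls is therefore at most

$$\big(1+e^{-\beta(2J-3\Gamma/4)}\big)^{\ell n}\le\exp\big(2n\beta\Gamma e^{-\beta\Gamma/4}\big)\le e^{3n}.$$

Since $\beta\Gamma\ge K$, the averaged probability of $\sigma_0=-1$ is at most

$$0.1+\sum_{n\ge1}\big(Ce^{3-K/(16d)}\big)^n\le1/4$$

for large $K$. This proves (a).

## 4. The Imry-Ma phase at a high concentration of defects

The influence of the boundary can pass only through sites where the field leaves the spin undetermined. Near $T_0$ such sites are common, but the interchain bonds are too weak to transmit the influence. At lower temperatures they lie in short intervals around the domain walls, and the intervals on neighboring chains miss each other.

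### 4.1. Scales

Assume (4) or (5). Since $\Delta/T^2\ge J_\perp/T\ge\tanh\beta J_\perp$, we have $U\ge G\ge h_0$.

Put $g=G/T\ge1$. Let $y=\Delta/(J_\perp G)$ in case (4) and $y=\Delta T/(J_\perp G^2)$ in case (5), so $y\ge K$. Using $\coth x\le1+1/x$ and $\Delta\le G^2$, we find

$$U\le G+T\ln\Big(\frac\Delta{T^2}+\frac\Delta{TJ_\perp}\Big)\le G+T\ln(2yg^3)\le G(3+\ln y).$$

Thus, for any prescribed $\kappa>0$ and large enough $K$, one of the following holds:

$$h_0/U\le\kappa\quad\text{and}\quad J_\perp U/\Delta\le\kappa, \tag{11}$$

$$J_\perp U^2/(\Delta T)\le\kappa. \tag{12}$$

Note that (12) also implies $J_\perp U/\Delta\le\kappa$. Put $\lambda=\lceil L\rceil$. Since $L\ge1$, in both cases

$$1\le\Delta\lambda/U^2\le2,\qquad J_\perp\lambda\le2\kappa U,\qquad 2J-T\ln\lambda\le U. \tag{13}$$

### 4.2. Reduction to percolation

We use the two-replica representation of Chayes, Machta and Redner [13]; see also Ref. [14]. Take independent samples $\sigma$ and $\sigma'$ in the same field, with plus and minus boundary conditions.

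Condition on the set where they differ and on their values elsewhere. On that set the fields cancel, and $\sigma$ is a zero-field Ising model with doubled couplings. In its Fortuin-Kasteleyn representation, a satisfied interchain bond is open with probability $p=1-e^{-4\beta J_\perp}$. The difference $\frac12(\langle\sigma_0\rangle^+_\Lambda-\langle\sigma_0\rangle^-_\Lambda)$ equals the probability that the origin is connected to the boundary.

Accordingly, *mark* the interchain bonds independently with probability $p$, and put $D=\{x:\sigma_x=1,\ \sigma'_x=-1\}$. By the symmetry of the field, $M_\Lambda$ is at most the averaged probability that a self-avoiding path in $D$ leads from $0$ out of $\Lambda$ with all its interchain steps marked.

Cut the chains into aligned *cells* of $R\lambda$ sites, where the integer $R\ge16$ is chosen below. The *neighborhood* of a cell consists of $z+1$ segments of three cells each, centered on the cell and on its $z$ interchain neighbors. A cell is *bad* if one of the following occurs:

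1. The whole cell lies in $D$.
2. A marked bond joins a site of the cell to another chain, and both its ends lie in $D$.

Let $q_1$ and $q_2$ be the conditional probabilities of these events, maximized over both configurations outside the neighborhood. They depend only on the fields in the neighborhood. Put $q=\mathbb E(q_1+q_2)$. By successive conditioning, $r$ cells with disjoint neighborhoods inside $\Lambda$ are all bad with averaged probability at most $q^r$.

Every cell that the path enters and then leaves is bad. Let $j=\lfloor\rho(\Lambda)/(2R)\rfloor-3$. The cells within distance $j$ of the cell of the origin have their neighborhoods inside $\Lambda$. After erasing loops, the path yields a self-avoiding sequence of $j$ such bad cells, starting next to the cell of the origin. There are at most $(2d)^j$ sequences, and each contains at least $j/5^d$ cells with disjoint neighborhoods. Hence

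$$q\le q_0:=(4d)^{-5^d}\quad\Longrightarrow\quad M_\Lambda\le2^{-j}. \tag{14}$$

To prove (b), it remains to choose $R$ and then $\kappa$, depending only on $d$, so that $q\le q_0$.

### 4.3. Passage along a cell

Consider the $\lambda^2$ intervals that start in the first $\lambda$ sites of the cell and end in its last $\lambda$ sites. We use (13) and $h_0\le U$.

By the Berry-Esseen theorem, the total field of the cell exceeds $3R^{1/4}U$ in modulus, except with probability $CR^{-1/4}$. By Kolmogorov's inequality, the partial sums from either end over at most $\lambda$ sites stay below $R^{1/4}U$ in modulus, except with probability $4R^{-1/2}$. Outside these exceptions, the total fields of all $\lambda^2$ intervals have the same sign and modulus at least $R^{1/4}U$.

Suppose the sign is negative. If $\sigma=+1$ on the cell, reversing one of the intervals changes the energy by at most $4J+2zJ_\perp R\lambda-2R^{1/4}U$. Whatever the spins outside the cell, the probability that $\sigma=+1$ on the cell is thus at most

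$$\lambda^{-2}e^{\beta(4J+2zJ_\perp R\lambda-2R^{1/4}U)}\le e^{-2\beta U(R^{1/4}-1-2zR\kappa)}\le e^{-2(R^{1/4}-2)},$$

provided $2zR\kappa\le1$. We used (13) and $\beta U\ge1$. If the sign is positive, the same argument applies to $\sigma'$. Consequently

$$\mathbb Eq_1\le CR^{-1/4}. \tag{15}$$

### 4.4. Domain structure of a chain

The walls of an isolated chain are known to follow the extrema of the integrated field [15, 16]. We need a version of this fact that includes the wall entropy and holds for arbitrary spins on the other chains.

Let $B$ be a standard Brownian motion on $[0,3R]$. A *profile* $s$ is a step function on this interval with values $\pm1$, extended by a fixed sign $a$ to the left and $b$ to the right. Let $w(s)$ be its number of jumps, which we also call walls, and put

$$\mathcal H(s)=w(s)-\int_0^{3R}s\,dB.$$

For a continuous $f$ with $f(0)=0$, summation by parts gives

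$$\Big|\int s\,df\Big|\le(2w(s)+1)\|f\|_\infty. \tag{16}$$

Approximating $B$ within $1/4$ by a Lipschitz function, we obtain a finite random $C_B$ such that

$$\mathcal H(s)\ge w(s)/2-C_B. \tag{17}$$

**Lemma 3.** *The following statements hold almost surely.*

*(i) For each $(a,b)$ there is a unique minimizer $s^{ab}$. Call a profile $\eta$-far if it differs from $s^{ab}$ at a point farther than $\eta$ from all walls of $s^{ab}$. For each $\eta>0$, the infimum of $\mathcal H$ over $\eta$-far profiles is strictly larger than $\mathcal H(s^{ab})$.*

*(ii) The walls of $s^{ab}$ in $(0,3R)$ are local extrema of $B$.*

*(iii) If $|B(R)|>1$ and $|B(3R)-B(2R)|>1$, the four minimizers coincide on $[R,2R]$.*

*Proof.* By (17), a minimizing sequence has a subsequence with a fixed number of walls whose positions converge. The integrals then converge. No walls merge in the limit, since this would lower $\mathcal H$ below its infimum. So the limit is a minimizer.

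For a rational interval $V$, let $Y_\pm$ be the infimum over profiles equal to $\pm1$ on $V$. The difference $Y_--Y_+$ is twice the increment of $B$ over $V$ plus a function of the increments outside $V$. It is therefore almost surely nonzero. Two distinct minimizers would give $Y_+=Y_-$ for some $V$, so the minimizer is unique. By the subsequence argument, no minimizing sequence consists of $\eta$-far profiles. This proves (i).

Shifting a wall shows that a jump from $+$ to $-$ is at a local maximum of $B$, and a jump from $-$ to $+$ is at a local minimum. This proves (ii).

Suppose two of the four minimizers are opposite throughout $(0,R)$. A wall there would be both a local maximum and a local minimum, which is impossible because $B$ is nowhere constant. So both profiles are constant there, and one has the sign opposite to $B(R)$. Reversing it on $(0,R)$ lowers $\mathcal H$ by at least $2|B(R)|-2>0$, a contradiction.

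Thus any two minimizers agree on a subinterval of $(0,R)$, and likewise on a subinterval of $(2R,3R)$. Exchanging their parts between these subintervals preserves the sum of their energies. By uniqueness, those parts coincide. ∎

Now take a sequence of parameters for which

$$T/U\to0,\qquad h_0/U\to0,\qquad J_\perp U/\Delta\to0. \tag{18}$$

Rescale a segment of $3R\lambda$ sites to $[0,3R]$. By Donsker's theorem for triangular arrays, the interpolated partial sums of $h_x/U$ converge in law to $B$. By Skorokhod's representation, we may assume almost sure uniform convergence, jointly for several chains with independent Brownian motions.

**Lemma 4.** *Under (18), almost surely and for every $\eta>0$, the conditional Gibbs probability that the profile of the segment is $\eta$-far tends to zero. The convergence is uniform in all spins outside the segment, with $a,b$ the two spins adjacent to its ends.*

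*Proof.* The conditional weight of a profile with $w$ walls is proportional to

$$\lambda^{-w}\exp\Big\{-\beta U\Big[\nu w-\int s\,df\Big]\Big\},\qquad\nu=\frac{2J-T\ln\lambda}{U}. \tag{19}$$

Here $f$ is the interpolated partial sum of the random and interchain fields, divided by $U$. The interchain part is at most $3RzJ_\perp\lambda/U\to0$, so $f\to B$ uniformly. By (3), eventually $2J-T\ln L=U-2T\ln(U/T)$, so $\nu\to1$. By (16), the square bracket in (19) differs from $\mathcal H(s)$ by at most $\epsilon(w+1)$, where $\epsilon\to0$ uniformly in the outer spins.

Let $\mathcal H_*$ and $w_*$ be the energy and the number of walls of $s^{ab}$. Lemma 3(i) for bounded $w$, and (17) for large $w$, give a $\zeta>0$ such that the bracket eventually exceeds $\mathcal H_*+2\zeta$ for all $\eta$-far profiles. Their total weight is at most

$$(1+1/\lambda)^{3R\lambda+1}e^{-\beta U(\mathcal H_*+2\zeta)}\le e^{3R+1}e^{-\beta U(\mathcal H_*+2\zeta)}.$$

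For a small fixed $r>0$, displace each wall of $s^{ab}$ by at most $r$. This eventually gives at least $(r\lambda)^{w_*}$ lattice profiles with bracket below $\mathcal H_*+\zeta$. Their total weight is at least $r^{w_*}e^{-\beta U(\mathcal H_*+\zeta)}$. The ratio of the two weights tends to zero because $\beta U\to\infty$. ∎

### 4.5. Passage between chains

Counting marked bonds gives, in all cases,

$$q_2\le zR\lambda p\le8zR\,\frac{J_\perp U^2}{\Delta T}. \tag{20}$$

Next assume (18), and apply Lemmas 3 and 4 to the $z+1$ segments of a neighborhood. The condition of Lemma 3(iii) holds for all of them, except with probability at most $2(z+1)R^{-1/2}$.

Let $S_m$ be the finite set of walls in $(0,3R)$ of the four minimizers on chain $m$. These sets are independent. By Lemma 3(ii), a fixed point almost surely does not belong to $S_m$. Hence the sets are almost surely disjoint.

Choose $\eta<R$ so small that their $\eta$-neighborhoods are disjoint. With conditional probability tending to one, $\sigma$ and $\sigma'$ agree in the middle cell of chain $m$ outside the $\eta$-neighborhood of $S_m$, for each of the $z+1$ chains. Then no interchain bond of the central cell has both ends in $D$. Dominated convergence gives

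$$\limsup\mathbb Eq_2\le2(z+1)R^{-1/2}. \tag{21}$$

Fix $R$ so that the right-hand sides of (15) and (21) are less than $q_0/2$. We claim that $\mathbb Eq_2\le q_0/2$ for all small enough $\kappa$.

Under (12) this follows from (20). Under (11), suppose that it fails along a sequence with $\kappa\to0$. If $T/U$ stays bounded below along a subsequence, then (20) tends to zero along it. Otherwise (18) holds and (21) applies. Both alternatives give a contradiction. Thus $q\le q_0$, and (14) proves (b).

For (c), take any sequence satisfying its hypotheses with $K_\eta\to\infty$. By Section 4.1 it satisfies (18). Center a segment at the origin. Except with probability $2R^{-1/2}$, the four minimizers agree at the midpoint, which is almost surely not a wall. By Lemma 4, $\sigma_0$ then takes their common value with Gibbs probability tending to one, uniformly in the boxes $\Lambda$ containing the segment. Hence $\liminf q_{EA}\ge1-2R^{-1/2}$. Since $R$ is arbitrary, (c) follows.

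## 5. Phase diagram

Let $d\ge3$ and $\Delta=ch_0^2$. Let $T_0$ be the zero of $\Gamma$, which solves $\sinh(2J/T_0)\sinh(2J_\perp/T_0)=1$. Then $T_0<3J$, and $T_0\simeq2J/\ln(J/J_\perp)$ for $J_\perp\ll J$. With $\theta=T/T_0$,

$$\Gamma=2J(1-\theta)+T\ln\frac{\coth(J_\perp/T_0)}{\coth(J_\perp/T)}.$$

For $\theta\le1$ the fraction lies between $1$ and $1/\theta$, because $\coth x$ decreases and $x\coth x$ increases. Therefore

$$2J(1-\theta)\le\Gamma\le5J(1-\theta). \tag{22}$$

Suppose that $T_0$ and $h_0$ are both less than $2J(1-\theta)/K$. The Theorem and (22) then give

$$\begin{aligned}M\ge\tfrac12\quad&\text{for}\quad c\le\frac2K\,\frac{JJ_\perp}{h_0^2}\Big(1-\frac T{T_0}\Big),\\[2pt] M=0\quad&\text{for}\quad c\ge5K\,\frac{JJ_\perp}{h_0^2}\Big(1-\frac T{T_0}\Big).\end{aligned} \tag{23}$$

For stronger defects, with $h_0<\Gamma$ and $0<T\le\Gamma/K$, part (a) and condition (5) locate the boundary within a factor $K^2\Gamma/T$. At fixed $\theta$ this factor is $O(\ln(J/J_\perp))$.

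The high-temperature side follows from known results. The influence of the boundary in any field is at most its value in zero field [9]. The latter is at most the sum, over self-avoiding paths to the boundary, of the products of $\tanh\beta J$ and $\tanh\beta J_\perp$ along the path [17]. The sum over all paths is at most $e^{2\beta J}\sum_k(ze^{\beta\Gamma})^k$, so $M=0$ whenever $\Gamma<-T\ln z$. The remaining window $-T\ln z\le\Gamma\le KT$ has relative width $O(1/\ln(J/J_\perp))$ around $T_0$. Within it, the Theorem gives only the upper bound on the critical concentration.

**Sequence of phases.** At $T=0$, (23) confirms the order of magnitude predicted in Refs. [2, 3]. At higher temperatures it excludes a temperature-independent boundary.

Fix $\eta$, and choose $\theta<1$ with $5K_\eta(1-\theta)\le2/K$. Take $h_0<2J(1-\theta)/K_\eta$ and $c=2JJ_\perp/(Kh_0^2)$. Let $J_\perp$ be so small that $c<1$ and $T_0<2J(1-\theta)/K_\eta$. Then $M=0$ and $q_{EA}\ge1-\eta$ at $T=\theta T_0$, whereas $M\ge1/2$ at $T=0$. Contrary to the scenario of Ref. [2], this Imry-Ma state does not survive to zero temperature.

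**Chain mean-field approximation.** In our notation, the continuum Gaussian result of Ref. [3] is

$$\Delta=\tfrac23zJ_\perp\big[2J+T\ln(\Delta/T^2)+O(T)\big].$$

It has the same scaling as (23). For the discrete defects, however, the approximation fails qualitatively.

Consider an isolated chain at $T=0$ in an additional uniform field $H$, with $0<|H|<h_0/2$. Take $n>4J/h_0$ consecutive defects with field $+h_0$, then an empty site, then $n$ defects with field $-h_0$. In every ground state both runs follow their fields: a wholly opposed run can be reversed with a gain, and a partly opposed run can be aligned without adding walls. The middle spin then follows the sign of $H$.

The average magnetization $\mu(H)$ is odd, and each local magnetization is nondecreasing in $H$. Hence $\mu(H)\ge(1-c)(c/2)^{2n}$ for all $H>0$. The mean-field equation $M=\mu(zJ_\perp M)$ therefore has a positive solution for every $J_\perp>0$ and $0<c<1$. Part (b) shows that this order is spurious whenever (4) holds.

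## 6. Conclusion

The results are as follows.

1. The Imry-Ma phase of the quasi-one-dimensional Ising model with weak, dilute random local fields exists in every dimension. In it the influence of the boundary decays exponentially, over at most $O(L)$ sites along the chains and $O(1)$ spacings across them.

2. For $d\ge3$ and weak defects, the critical concentration is of order $(J_\parallel J_\perp/h_0^2)(1-T/T_0)$. The two bounds (23) are uniform in the anisotropy, the temperature and the defect strength within the stated range.

3. The Imry-Ma state can pass into the ferromagnetic state on cooling. For discrete defects, the chain mean-field approximation predicts a ground-state order that is absent when (4) holds.

4. The numerical prefactor in (23) is not determined. The boundary in the narrow window around $T_0$, and the exact order of the threshold for strong defects, also remain open.
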